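\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{{\rm lk}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bB}{{\mathcal B}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\sm}{\setminus}
\newcommand{\eu}[2]{\langle #1, #2 \rangle}

\begin{document}
\title[Deleting vertices from generalized cluster complexes]
{Shellability of generalized cluster complexes beyond their
Cohen-Macaulay connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta^m(\Phi)$ be the generalized cluster complex of a finite root
system $\Phi$. C.A.~Athanasiadis and E.~Tzanaki proved that it stays pure
and shellable when at most $m$ vertices are deleted. We show that it stays
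shellable, in the nonpure sense, when at most $2m-1$ vertices are deleted.
Hence such a deletion is Cohen-Macaulay of full dimension unless it turns
a face of codimension one into a facet. For the positive part
$\Delta^m_+(\Phi)$, the bound $m-1$ is raised to $2m-3$. The two bounds are
optimal, for $m \ge 2$ and $m \ge 3$ respectively, whenever $\Phi$ has an
irreducible component of rank at least two.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Fix a finite root system $\Phi$ of rank $n$, not necessarily
crystallographic, and a positive integer $m$. To these data S.~Fomin and
N.~Reading \cite{FR} attached a flag simplicial complex $\Delta^m(\Phi)$ of
dimension $n-1$, the generalized cluster complex. Its vertices are the
negative simple roots and $m$ colored copies of each positive root. The
latter induce a subcomplex $\Delta^m_+(\Phi)$, called the positive part.
For $m=1$ one obtains the cluster complex of \cite{FZ}. In type $A_n$ the
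facets are the dissections of a convex $(m(n+1)+2)$-gon into $(m+2)$-gons
\cite{FR, Tz1}.

C.A.~Athanasiadis and E.~Tzanaki \cite[Theorem 1.1]{AT} showed that
deleting at most $m$ vertices from $\Delta^m(\Phi)$, or at most $m-1$
vertices from $\Delta^m_+(\Phi)$, leaves a pure shellable complex of
dimension $n-1$. Thus $\Delta^m(\Phi)$ is $(m+1)$-Cohen-Macaulay in the
sense of K.~Baclawski \cite{Ba}. These complexes have also been described
through quiver representations \cite{Th, Zh}, and their faces have been
counted by parabolic type \cite{DJ}. C.~Stump, H.~Thomas and N.~Williams
realized them as subword complexes and gave a new proof of their vertex
decomposability \cite[Theorem 5.6.1]{STW}. To our knowledge, the theorem of
\cite{AT} has remained the strongest result on the deletion of arbitrary
sets of vertices.

There is a simple reason why that theorem stops at $m$. Call a face with
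$n-1$ elements a \emph{ridge}, and say that a set $B$ of vertices
\emph{isolates} a ridge $\sigma$ if $B$ is disjoint from $\sigma$ and
contains all vertices of its link. The link of a ridge of $\Delta^m(\Phi)$
has $m+1$ vertices, so deleting $m+1$ vertices can create a facet of
dimension $n-2$. Our main result says that nothing else can go wrong until
$2m$ vertices are deleted. Shellability is meant in the sense of
A.~Bj\"orner and M.~Wachs \cite{BjW}, which does not require purity.

\begin{theorem}
\label{thm0}
\begin{enumerate}
\item[(i)] Let $B$ be any set of at most $2m-1$ vertices of
$\Delta^m(\Phi)$. Then $\Delta^m(\Phi) \sm B$ is shellable and its facets
have dimension $n-1$ or $n-2$. In particular, it is homotopy equivalent to
a wedge of spheres of these dimensions, and it is Cohen-Macaulay of
dimension $n-1$ if and only if $B$ isolates no ridge.

\item[(ii)] The same statements hold for $\Delta^m_+(\Phi)$ and any set $B$
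of at most $2m-3$ of its vertices.

\item[(iii)] Suppose that $\Phi$ has an irreducible component of rank at
least two. If $m \ge 2$, then there are $2m$ vertices of $\Delta^m(\Phi)$
whose deletion leaves a pure $(n-1)$-dimensional complex which is not
Cohen-Macaulay over any field. If $m \ge 3$, then $\Delta^m_+(\Phi)$ has
$2m-2$ vertices with this property.
\end{enumerate}
\end{theorem}

Since $m$ vertices cannot isolate a ridge, part (i) contains
\cite[Theorem 1.1 (i)]{AT}, and it is strictly stronger for $m \ge 2$. For
instance, it then shows that the links of ridges are the only sets of $m+1$
vertices whose deletion destroys the Cohen-Macaulay property or lowers the
dimension. Likewise, part (ii) is strictly stronger than
\cite[Theorem 1.1 (ii)]{AT} for $m \ge 3$. It is a special case of
Corollary \ref{cor:colors}, which restricts $B$ only on a run of
consecutive colors.

The proof in \cite{AT} finds, after a rotation, a color which $B$ avoids
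and then removes the vertices of the other colors one at a time. We borrow
the second idea, as well as the use of Tzanaki's description \cite{Tz2} of
the faces. In our range an untouched color need not exist, so we start
from a color with one vertex missing. We show that the resulting hole can
be repaired, unless $B$ contains a sequence of a special form, which we
call a barrier. A counting argument then shows that the links in which
barriers occur are shellable for a different reason.

The paper is organized as follows. Section \ref{pre} recalls the results we
use. Section \ref{seq} sets up a model for generalized cluster complexes
which is stable under taking links. Parts (i) and (ii) of Theorem
\ref{thm0} are proved in Section \ref{proof} and part (iii) in Section
\ref{sharp}.

\section{Background}
\label{pre}

Intervals such as $[a,b)$ always consist of integers.

\subsection{Simplicial complexes.}
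We write $\Delta \sm B$ for the complex of faces of $\Delta$ which are
disjoint from $B$, and $\lk_\Delta(\sigma)$ for the link of a face
$\sigma$. A finite complex is \emph{shellable} if its facets can be ordered
as $F_1, F_2,\dots$ so that for all $i<k$ there are $j<k$ and $v \in F_k$
with $F_i \cap F_k \subseteq F_j \cap F_k = F_k \sm \{v\}$. A shellable
complex is homotopy equivalent to a (possibly empty) wedge of spheres, each
having the dimension of some facet. Its links are shellable, and it is
Cohen-Macaulay if and only if it is pure \cite{BjW}.

A vertex $v$ is a \emph{shedding vertex} of $\Delta$ if no face of
$\lk_\Delta(v)$ is a facet of $\Delta \sm v$. This is the case, for
example, when $\Delta \sm v$ is pure of the same dimension as $\Delta$.

\begin{lemma} {\rm (\cite{BjW, Wa})}
\label{lem:shed}
\begin{enumerate}
\item[(i)] If $v$ is a shedding vertex of $\Delta$ and both $\Delta \sm v$
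and $\lk_\Delta(v)$ are shellable, then so is $\Delta$.
\item[(ii)] A join of shellable complexes is shellable. \qed
\end{enumerate}
\end{lemma}

\subsection{Generalized cluster complexes.}
Roots will be unit vectors, and $R(\alpha)$ denotes the reflection in the
hyperplane orthogonal to $\alpha$. Let $W$ be the reflection group of
$\Phi$, let $\Pi$ be a simple system and let $N$ be the number of positive
roots. The faces of $\Delta^m(\Phi)$ are the sets of pairwise
\emph{compatible} vertices, for a relation which is described in Theorem
\ref{thm:model}.

\begin{proposition} {\rm (\cite[Section 3]{FR})}
\label{prop:FR}
\begin{enumerate}
\item[(i)] The complexes $\Delta^m(\Phi)$ and $\Delta^m_+(\Phi)$ are the
joins of the corresponding complexes for the irreducible components of
$\Phi$.
\item[(ii)] The set $-\Pi$ is a face. For $\alpha \in \Pi$, the vertex
$-\alpha$ is compatible with a colored positive root if and only if
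$\alpha$ does not occur in the simple root expansion of the latter.
\item[(iii)] The complex $\Delta^m(\Phi)$ is pure of dimension $n-1$ and
each of its ridges lies in exactly $m+1$ facets.
\item[(iv)] The link of any face of $\Delta^m(\Phi)$ is isomorphic to
$\Delta^m(\Psi)$ for some root system $\Psi$. \qed
\end{enumerate}
\end{proposition}

\subsection{Compatibility via a bilinear form.}
\label{pre3}
Given $\gamma \in W$ with no nonzero fixed vector, we set
\[ \eu{a}{b} = 2 \, (1-\gamma)^{-1}(a) \cdot b. \]
This bilinear form is nondegenerate and $\gamma$-invariant. Since $\gamma$
is orthogonal and $(1-\gamma)^{-1} + (1-\gamma^{-1})^{-1} = 1$, we have
\begin{equation}
\label{eq:form}
\eu{a}{b} + \eu{b}{a} = 2 \, a \cdot b, \qquad
\eu{a}{b} = \eu{b}{-\gamma^{-1} a}.
\end{equation}
In particular, $\eu{\alpha}{\alpha} = 1$ for every root $\alpha$.

Let $\Phi$ be irreducible. Write $\Pi = \{\alpha_1,\dots,\alpha_n\}$ so
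that $\Pi_+ = \{\alpha_1,\dots,\alpha_s\}$ and $\Pi_- = \Pi \sm \Pi_+$ are
orthonormal sets, and take $\gamma = R(\alpha_1) \cdots R(\alpha_n)$. For
$1 \le u \le N$ let $\rho_u = R(\alpha_1) \cdots R(\alpha_{u-1})
(\alpha_u)$, where the simple roots are indexed modulo $n$. These vectors
are the positive roots; the first $s$ of them form $\Pi_+$ and the last
$n-s$ form $\Pi_-$. For $j \le n$, the number $\eu{\rho_j}{b}$ is the
coefficient of $\alpha_j$ in $b$; see \cite[Section 3]{BW}. We extend the
sequence to all $u \in \ZZ$ by the rule $\rho_{u+N} = -\rho_u$.

We identify the vertex set of $\Delta^m(\Phi)$ with the interval
$(s-n, mN+s]$ as follows. For $1 \le i \le m$, an integer
$u \in ((i-1)N, iN]$ stands for the positive root $\pm\rho_u$ with color
$i$. Each of the other $n$ integers $u$ stands for the negative simple root
$\pm\rho_u$.

\begin{theorem} {\rm (\cite{BW, Tz2})}
\label{thm:model}
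\begin{enumerate}
\item[(i)] We have $\eu{\rho_u}{\rho_v} \ge 0 \ge \eu{\rho_v}{\rho_u}$ for
$1 \le u < v \le N$.
\item[(ii)] Two vertices $u<v$ of $\Delta^m(\Phi)$ are compatible if and
only if $\eu{\rho_v}{\rho_u} = 0$. \qed
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 3.7]{BW}. Part (ii) restates Tzanaki's criterion
(see \cite[Theorem 2.3]{AT}), by which $u<v$ are compatible exactly when
some shortest reflection factorization of $\gamma$ begins with
$R(\rho_v) R(\rho_u)$. Indeed, this means that $\rho_u$ is orthogonal to
the fixed line of $R(\rho_v)\gamma$, and that line is spanned by
$(1-\gamma)^{-1}(\rho_v)$ \cite[Section 2 and Corollary 3.3]{BW}.

\section{Root sequences}
\label{seq}

This section is an elementary version, valid for all finite root systems,
of constructions known from the derived category of a Dynkin quiver. The
map $\nu$ below models the Serre functor, Lemma \ref{lem:link} models
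silting reduction \cite{AI}, and the sets $D_a$ are fundamental domains for
the $m$-cluster category \cite{Th, Zh}; see also \cite{STW}. We give
proofs, since we need these facts in a particular form.

\subsection{Definitions.}
A \emph{root sequence} of rank $n$ consists of a root system $\Phi$ of rank
$n$ with $2N$ roots, possibly reducible, an element $\gamma \in W$ with no
nonzero fixed vector, and a surjection $u \mapsto \rho_u$ from $\ZZ$ to
$\Phi$, such that
\[ \rho_{u+N} = -\rho_u \qquad \text{and} \qquad
\eu{\rho_u}{\rho_v} \ge 0 \ \text{ for } \ u \le v < u+N. \]
Given the first condition, the second is equivalent to the inequalities of
Theorem \ref{thm:model} (i), taken on any $N$ consecutive integers. Thus
Section \ref{pre3} provides an example. We abbreviate $\eu{\rho_u}{\rho_v}$
to $\eu{u}{v}$. For every $k \in \ZZ$ we have
\begin{equation}
\label{eq:sign}
(-1)^k \eu{v}{u} \ge 0 \quad \text{if} \quad u+(k-1)N < v \le u+kN.
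\end{equation}
For $k \ge 1$ we set
\[ U_k(u) = \{ v \in (u+(k-1)N, \, u+kN] : \eu{v}{u} \ne 0 \}, \qquad
U_{-k}(v) = \{ u : v \in U_k(u) \}. \]
We call $u<v$ \emph{compatible} if $\eu{v}{u}=0$, that is, if $v$ lies in
no $U_k(u)$. A \emph{face} is a set of pairwise compatible elements, and
$\Gamma(A)$ denotes the complex of faces contained in a set $A$. On a face
the form has a unitriangular matrix, so the roots of a face are linearly
independent.

Let $\nu(u)$ be the element of $[u,u+N)$ with root
$\pm\gamma^{-1}\rho_u$. Since $\eu{\rho_u}{-\gamma^{-1}\rho_u}=1$, the sign
is negative. Hence $\nu$ is a permutation of $\ZZ$ which commutes with
translation by $N$, and
\[ \eu{u}{v} = \eu{v}{\nu(u)} = \eu{\nu(u)}{\nu(v)}. \]
If $\nu(v) < w < v+N$, then $0 \le \eu{v}{w} = \eu{w}{\nu(v)} \le 0$. It
follows that for $k \ge 1$,
\begin{equation}
\label{eq:nu}
\nu(v) - kN \ \text{ is the largest $u$ such that } \ v \in U_k(u).
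\end{equation}

We will need to change the order of a root sequence without changing the
sets $U_k(u)$. A \emph{strip} of rank $n$ is a set $X$, equipped with
vectors $\rho_u$ in an $n$-dimensional space and with subsets
$U_k(u) \subseteq X$, for $u \in X$ and $k \ge 1$, such that some bijection
$X \to \ZZ$ and some linear isomorphism carry these data to those of a root
sequence. A choice of such an identification is a \emph{numbering} of $X$.
The order, the form and the map $\nu$ refer to a numbering. Faces do not
depend on it. Neither do the \emph{shifts} $u[k] = u+kN$, since $u[1]$ is
the only element of $U_1(u)$ with vector $-\rho_u$. We regard the empty set
as a strip of rank zero.

Replacing $\gamma$ by $\gamma^{-1}$ transposes the form. If we also replace
$\rho_u$ by $\rho_{-u}$, we get another root sequence. Hence exchanging
$U_k$ and $U_{-k}$ turns $X$ into a strip, the \emph{opposite} of $X$,
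which has the same faces.

A \emph{window} of $X$ is a set $J$ which consists of $N$ consecutive
elements in some numbering. By (\ref{eq:sign}), for $u \in J[i]$,
$v \in J[j]$ and $k \ge 1$ we then have
\begin{equation}
\label{eq:period}
v \in U_k(u) \iff k \in \{j-i, \, j-i+1\} \ \text{ and } \
(-1)^k \eu{v}{u} > 0.
\end{equation}
We denote by $P(J)$ the set of elements of $J$ which lie in no $U_1(u)$
with $u \in J$. This set is a face. By (\ref{eq:nu}), if $J=[0,N)$ then
$P(J) = \{p \in J : \nu(p) \in J\}$. A numbering is \emph{normal} for $J$
if $J = [0,N)$ and $P(J)$ is an initial segment of $J$.

\begin{lemma}
\label{lem:normal}
A numbering in which $J=[0,N)$ can be made normal for $J$ by reordering
each set $J[i]$. The form and the map $\nu$ are not affected.
\end{lemma}
\begin{proof}
List $P(J)$ first and the rest of $J$ next, each in the old order, and
extend periodically. The pairs in $J$ whose order changes are the $u<p$
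with $u \notin P(J)$ and $p \in P(J)$. For these $\eu{p}{u}=0$. Moreover
$\nu(p) < N \le \nu(u) < \nu(p)+N$, so that
$0 \le \eu{u}{p} = \eu{\nu(u)}{\nu(p)} \le 0$. Thus we obtain a root
sequence, and it has the same sets $U_k(u)$ by (\ref{eq:period}). For
$u \in J[i]$, in either order $\nu(u)$ is the element of
$J[i] \cup J[i+1]$ with root $-\gamma^{-1}\rho_u$.
\end{proof}

\subsection{Links.}
For a face $\sigma$ of a strip $X$ of rank $n$, let $L_\sigma$ be the set
of elements of $X \sm \sigma$ compatible with all elements of $\sigma$. We
equip it with the vectors $\rho_u$, taken modulo the span of the roots of
$\sigma$, and with the sets $U_k(u) \cap L_\sigma$.

\begin{lemma}
\label{lem:link}
The set $L_\sigma$ is a strip of rank $n-|\sigma|$. Suppose that $X$ is
numbered and that $I$ is an interval, possibly infinite, disjoint from
$\sigma$. Then $L_\sigma$ has a numbering in which $I \cap L_\sigma$ is an
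interval and keeps its order. Any $N$ consecutive elements of $I$ meet
$L_\sigma$ in a window for this numbering.
\end{lemma}
\begin{proof}
By induction we may assume that $\sigma=\{g\}$ and $n \ge 2$. Passing to
the opposite strip if necessary, we may assume that $I$ lies to the left of
$g$.

Let $V'$ be the hyperplane of vectors $b$ with $\eu{\rho_g}{b}=0$, and let
$\gamma' = R(\rho_g)\gamma$. The normal vector $2(1-\gamma)^{-1}\rho_g$ of
$V'$ is fixed by $\gamma'$. Hence $\gamma'$ lies in the reflection group of
$\Phi' = \Phi \cap V'$ \cite[Theorem 1.12]{Hu}. Let $b \in V'$ and
$c = 2(1-\gamma)^{-1}b$. Then $\gamma c = c-2b$ and, by (\ref{eq:form}),
$\gamma c \cdot \rho_g = -\eu{\rho_g}{b} = 0$. Therefore
$(1-\gamma')c = 2b$. It follows that $1-\gamma'$ is invertible on $V'$, so
that $\Phi'$ spans $V'$, and that the form defined by $\gamma'$ on $V'$ is
the restriction of the given one. Consequently
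$Z = \{u : \eu{g}{u}=0\}$, with the induced order, is a root sequence of
rank $n-1$. Any $N$ consecutive integers meet $Z$ in a window of $Z$.

Let $\pi(b) = b - \eu{\rho_g}{b}\rho_g$ be the projection onto $V'$ along
$\rho_g$, and let $J = [g,g+N)$. We claim that, for each $i$, $\pi$ maps
the roots of $L_g \cap J[i]$ bijectively to those of $Z \cap J[i]$. For
$i<0$ the two sets coincide and $\pi$ fixes their roots. For $i \ge 0$ it
suffices to treat $i=0$. On the hyperplane $\eu{b}{\rho_g}=0$ the map $\pi$
agrees with $R(\rho_g)$, so it maps the roots in this hyperplane
bijectively to $\Phi'$. Only the signs remain to be checked. If
$u \in L_g \cap J$ and $\pi(\rho_u) \ne \rho_u$, then
$\eu{\pi(\rho_u)}{\rho_g} = -\eu{g}{u} < 0$. By (\ref{eq:sign}),
$\pi(\rho_u)$ is then the root of an element of $J$. This proves the claim.

We get a bijection $L_g \to Z$ which preserves each $J[i]$ and is the
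identity to the left of $g$. We have
\[ \eu{\pi(\rho_v)}{\pi(\rho_u)} = \eu{v}{u} - \eu{v}{g}\eu{g}{u}. \]
For $u,v \in L_g$ the last term vanishes unless $v<g<u$, and in that case
the first condition on the right of (\ref{eq:period}) fails for all
$k \ge 1$. By (\ref{eq:period}), the bijection respects the sets $U_k$. It
is the required numbering.
\end{proof}

We write $u[k]_\sigma$ for the shifts in $L_\sigma$. Since
$u[k]_\sigma \in U_k(u)$ for $k \ge 1$, in every numbering of $X$ we have
\begin{equation}
\label{eq:shift}
u+(k-1)N < u[k]_\sigma \le u+kN.
\end{equation}
If $\sigma$ is a ridge, then $L_\sigma$ has rank one and so consists of the
shifts of one element.

\begin{lemma}
\label{lem:ridge}
Let $X$ be a numbered strip of rank $n$.
\begin{enumerate}
\item[(i)] Every face can be enlarged to a face with $n$ elements by adding
elements of any prescribed window.
\item[(ii)] If $\sigma$ is a ridge, $v = u[k]_\sigma$ with $k \ge 1$ and
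$\sigma \subseteq (u,v)$, then $u = \nu(v)-kN$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|\sigma|<n$, then $L_\sigma$ is nonempty. By (\ref{eq:shift}), the
shifts in $L_\sigma$ of any of its elements meet every window of $X$. This
gives (i). In (ii) we have $\eu{g}{u}=0$ and
$\eu{g}{\nu(v)} = \eu{v}{g} = 0$ for all $g \in \sigma$. These $n-1$
conditions define a line, so $\rho_u = \pm\rho_{\nu(v)}$. Both $u+kN$ and
$\nu(v)$ lie in $[v,v+N)$, hence they are equal.
\end{proof}

For a window $J$ we set $S(J) = J \cup P(J)[1]$. In a normal numbering this
is the interval $\{u \ge 0 : \nu(u)<2N\}$. By (\ref{eq:nu}), the relation
$v \in U_k(u)$ can hold for $u,v \in S(J)$ and $k \ge 1$ only if $k=1$.

\begin{lemma}
\label{lem:exchange}
Let $X$ be a numbered strip.
\begin{enumerate}
\item[(i)] For any window $J$, a vector has at most one expression as a
positive linear combination of the roots of a face contained in $S(J)$.
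\item[(ii)] If $x = z[1]_\sigma$, then
$\rho_z+\rho_x = \sum_{g \in \sigma} a_g \rho_g$ with all $a_g \ge 0$. The
set $M(z,x) = \{g \in \sigma : a_g>0\}$ is contained in $(z,x)$ and depends
only on $z$ and $x$. It is empty only if $x=z+N$.
\item[(iii)] If, moreover, $\tau$ is a face with $M(z,x) \subseteq \tau$
and $x \in L_\tau$, then $x[-1]_\tau \ge z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use a normal numbering for $J$, so that $\eu{v}{u} \le 0$ for all $u<v$
in $S(J)$. Given two different expressions, cancel terms until their
supports are disjoint, and let $u$ be the smallest element still occurring.
The functional $\eu{\cdot}{\rho_u}$ is positive on the side which contains
$u$ and nonpositive on the other side. This is a contradiction.

(ii) The vector $\rho_z+\rho_x$ lies in the span of the roots of $\sigma$,
by the definition of the shift. Let $g$ be the smallest element with
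$a_g \ne 0$. Applying $\eu{\cdot}{\rho_g}$ gives
$a_g = \eu{z}{g}+\eu{x}{g}$, which would vanish if $g<z$. Symmetrically,
the largest such element is less than $x$. If $\sigma=\{g\}$ and
$a_g \ne 0$, we get $a_g = \eu{z}{g} \ge 0$, because $z<g<x \le z+N$. For
general $\sigma$, this case applied in the strip $L_{\sigma \sm \{g\}}$
gives $a_g \ge 0$. Uniqueness follows from (i) for the window $[z,z+N)$,
and the last assertion is clear.

(iii) Let $w = x[-1]_\tau$, so that $\eu{x}{w}<0$ and $x \le w+N$. If
$w<z$, then $\eu{z}{w} \le 0$, while $\eu{g}{w}=0$ for all $g \in M(z,x)$.
This contradicts the relation in (ii).
\end{proof}

\subsection{Fundamental domains.}
Given a root sequence, let $\varphi(u) = \nu^{-1}(u)+(m+1)N$. This is a
permutation of $\ZZ$ with $\varphi(u) > u+mN$. Hence
\[ D_a = \{u \ge a : \varphi^{-1}(u)<a\}
       = \{u \ge a : \nu(u) < a+(m+1)N\} \]
meets every orbit of $\varphi$ exactly once and contains $[a,a+mN]$. If the
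numbering is normal for $J$, then $D_0 = [0, \, mN+|P(J)|)$.

\begin{lemma}
\label{lem:domain}
\begin{enumerate}
\item[(i)] If $\bB \subseteq \ZZ$ is a union of orbits of $\varphi$, then
the complexes $\Gamma(D_a \sm \bB)$, for $a \in \ZZ$, are all isomorphic.
\item[(ii)] For the root sequence of Section \ref{pre3} we have
$\Delta^m(\Phi) = \Gamma(D_{s-n+1})$.
\item[(iii)] Let the numbering be normal for $J$ and let
$\sigma \subseteq D_0 \sm J$ be a face. If $b = p[m]_\sigma$ for some
$p \in P(J \cap L_\sigma)$ and $b<(m+1)N$, then $b \in D_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $D_{a+1}$ arises from $D_a$ by replacing $a$ with
$a'=\varphi(a)$. We must show that $u \in D_a \sm \{a\}$ is compatible with
$a$ if and only if it is compatible with $a'$. For $u<a'$ this holds
because $\eu{a'}{u} = \pm\eu{u}{a}$. Suppose that $u>a'$. Then
\[ a' < u \le \nu(u) < \nu(a') = a+(m+1)N < a'+N. \]
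Therefore $0 \le \eu{a'}{u} = \eu{\nu(a')}{\nu(u)} \le 0$ and
$0 \ge \eu{u}{a'} = \eu{\nu(u)}{\nu(a')} \ge 0$. Thus $u$ is compatible
with both $a$ and $a'$.

(ii) The first $n$ elements of the window $J = (s-n, N+s-n]$ stand for
$-\Pi_-$ and for $\Pi_+$ with color $1$. They are pairwise compatible, so
they lie in $P(J)$. As $P(J)$ is a face, it has no other elements. Hence
$D_{s-n+1} = (s-n, mN+s]$ and Theorem \ref{thm:model} (ii) applies.

(iii) Suppose that $b \notin D_0$. Then $w = \nu(b)-(m+1)N$ is nonnegative.
By (\ref{eq:nu}) we have $b \in U_{m+1}(w)$, so $w<b-mN<N$. Every
$g \in \sigma$ satisfies $w<g<b$, and so $\eu{g}{w} = \pm\eu{b}{g}=0$. Thus
$w \in J \cap L_\sigma$. Shifting within $L_\sigma$ gives $p \in U_1(w)$,
contrary to the choice of $p$.
\end{proof}

\subsection{Some shellable subcomplexes.}
Part (ii) of the next lemma is the analogue for strips of
\cite[Proposition 3.1]{AT}.

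\begin{lemma}
\label{lem:window}
Let $X$ be a numbered strip of rank $n$.
\begin{enumerate}
\item[(i)] Let $I$ be a finite interval, with largest element $t$, such
that $\Gamma(I)$ is pure of dimension $n-1$. Then $\Gamma(I)$ is shellable.
Moreover, either $\Gamma(I)$ is a cone with apex $t$, or
$\Gamma(I \sm \{t\})$ is pure of dimension $n-1$.
\item[(ii)] If a finite set $A$ contains a window, then $\Gamma(A)$ is pure
of dimension $n-1$ and shellable.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the rank and on the number of vertices. In rank zero
the only complex is $\{\emptyset\}$, which is shellable.

(i) The link of $t$ is pure of dimension $n-2$ and, by Lemma
\ref{lem:link}, its vertex set is an interval of $L_t$. Hence it is
shellable, which settles the case of a cone. Otherwise $t \in U_k(w)$ for
some $w \in I$ and $k \ge 1$, so $\nu(t)-N \ge w$ by (\ref{eq:nu}). Let
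$\sigma \cup \{t\}$ be a facet, with $\sigma$ a ridge, and let
$u = t[-1]_\sigma$. If $u$ were to the left of $I$, then Lemma
\ref{lem:ridge} (ii) would give $u = \nu(t)-N \ge w$, which is absurd. So
$u \in I \sm \{t\}$. This shows that $\Gamma(I \sm \{t\})$ is pure of
dimension $n-1$. It is shellable by induction, and Lemma \ref{lem:shed} (i)
applies.

(ii) Let $J \subseteq A$ be a window. Purity follows from Lemma
\ref{lem:ridge} (i), and the case $A=J$ follows from part (i). Any
$v \in A \sm J$ is a shedding vertex, and $A \cap L_v$ contains the window
$J \cap L_v$ of $L_v$. We conclude by induction.
\end{proof}

The complex $\Gamma(S(J))$ plays the role of the ordinary cluster complex.
The first half of the next proof follows the method by which cluster
complexes were realized as polytopes in \cite{CFZ}. For related shellings
see \cite{DIJ}, and for the removal of a cluster see \cite{Gy}.

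\begin{lemma}
\label{lem:sphere}
Let $J$ be a window in a strip of rank $n$ and let $\sigma \subseteq S(J)$
be a face. Then $\Gamma(S(J) \sm \sigma)$ is pure of dimension $n-1$ and
shellable.
\end{lemma}
\begin{proof}
Use a normal numbering and write $S=S(J)$. The complex $\Gamma(S)$ is pure
of dimension $n-1$. Let $\tau \subseteq S$ be a ridge and let $u$ be the
largest negative element of $L_\tau$. Then $z = u[1]_\tau$ lies in $J$. If
$x = u[2]_\tau$ were not in $S$, then Lemma \ref{lem:ridge} (ii) would give
$\nu(x) = u+2N<2N$, a contradiction. The later shifts of $u$ lie in sets
$U_k(z)$ with $k \ge 2$, hence outside $S$. Thus
$L_\tau \cap S = \{z,x\}$.

By Lemma \ref{lem:exchange} (i), the cones spanned by the faces of
$\Gamma(S)$ form a simplicial fan. It is complete, since each ridge lies in
two facets. The linear dependence across the ridge $\tau$ is
\begin{equation}
\label{eq:wall}
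\rho_z + \rho_x = \sum_{g \in \tau} a_g \rho_g,
\end{equation}
where $a_g \ge 0$, and $a_g=0$ for $g>x$. For large $K$ we therefore have
$K^z+K^x > \sum a_g K^g$ for all $\tau$. By the criterion of
\cite[Lemma 2.1]{CFZ}, these inequalities say that our fan is the normal
fan of the simple polytope formed by the linear functionals $\xi$ with
$\xi(\rho_u) \le K^u$ for all $u \in S$. Let $\xi_F$ be the vertex which
corresponds to the facet $F$ of $\Gamma(S)$.

Choose a facet $F_0 \supseteq \sigma$ and a generic vector $\theta$ in the
interior of its cone. Call $\xi_F(\theta)$ the \emph{height} of $F$. Then
$F_0$ is the highest facet, and ordering the facets by increasing height
gives a shelling of $\Gamma(S)$ \cite{BM}. Write
$\theta = \sum_{u \in F} \theta^F_u \rho_u$. The other facet containing
$F \sm \{u\}$ is lower than $F$ if and only if $\theta^F_u>0$.

We claim that $\theta^F_g>0$ whenever $g \in F \cap \sigma$. This holds for
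$F_0$, and we proceed by descending induction on the height. If
$F \ne F_0$, then $\xi_F$ is not the highest vertex of the face
$\xi(\rho_g)=K^g$ of the polytope. Hence a higher facet $F'$ arises from
$F$ by exchanging some $u \ne g$, and $\theta^F_u<0$. Eliminating $\rho_u$
by means of (\ref{eq:wall}) gives
$\theta^F_g = \theta^{F'}_g - a_g\theta^F_u \ge \theta^{F'}_g > 0$, as
claimed.

So exchanging an element of $\sigma$ always lowers a facet. Therefore the
lowest facet containing a given face disjoint from $\sigma$ is itself
disjoint from $\sigma$, which proves purity. Also, if a facet is disjoint
from $\sigma$, then so are all lower facets adjacent to it. Hence the
shelling restricts to a shelling of $\Gamma(S \sm \sigma)$.
\end{proof}

\section{Proof of Theorem \ref{thm0} (i) and (ii)}
\label{proof}

Both statements will follow from the next proposition.

\begin{proposition}
\label{prop:main}
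Consider a root sequence whose numbering is normal for $J=[0,N)$, and a
union $\bB$ of orbits of $\varphi$. Suppose that $J \cap \bB = \{y\}$ and
that
\[ | \bB \cap (y, \, y+kN] | \le 2k-2 \]
for some $1 \le k \le m$. Then $\Gamma(D_0 \sm \bB)$ is shellable.
\end{proposition}

We need some terminology and four lemmas. A \emph{marked set} in a strip
$X$ of rank $n$ is a triple $(A,J,y)$, where $A \subseteq X$ is finite, $J$
is a window and $J \sm A = \{y\}$. The elements of $A \sm J$ which are
compatible with $y$ are called \emph{spare}, and so are the faces which
consist of such elements. Removing spare elements from $A$ gives another
marked set. If $\sigma$ is a spare face then, by Lemma \ref{lem:link},
$(A \cap L_\sigma, J \cap L_\sigma, y)$ is a marked set in $L_\sigma$. We
call it the \emph{link} of $\sigma$.

\begin{lemma}
\label{lem:spare}
Let $(A,J,y)$ be a marked set.
\begin{enumerate}
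\item[(i)] Every spare element is a shedding vertex of $\Gamma(A)$.
\item[(ii)] Suppose that there are no spare elements and that $\Gamma(A_0)$
is pure of dimension $n-1$ and shellable for some set $A_0$ with
$J \sm \{y\} \subseteq A_0 \subseteq A$. Then $\Gamma(A)$ is shellable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $v$ be spare and let $\tau$ be a face in the link of $v$. Enlarge
$\tau$ to a face $F$ with $n$ elements by adding elements of $J$. We cannot
have $F = \tau \cup \{y\}$, since $F \cup \{v\}$ would then be a face. So
$F \sm \tau$ meets $J \sm \{y\}$, and $\tau$ is not a facet of
$\Gamma(A) \sm v$.

(ii) No element of $A \sm A_0$ is compatible with $y$. Hence a face
containing such an element can be enlarged to $n$ elements by adding
elements of $J \sm \{y\}$. It follows that $\Gamma(A')$ is pure of
dimension $n-1$ whenever $A_0 \subseteq A' \subseteq A$. Any
$v \in A' \sm A_0$ is thus a shedding vertex of $\Gamma(A')$, and
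$A' \cap L_v$ contains the window $J \cap L_v$. The result follows from
Lemma \ref{lem:window} (ii) by induction on $|A'|$.
\end{proof}

\begin{lemma}
\label{lem:gap}
If a finite subset $A$ of a numbered strip contains $N-1$ consecutive
elements, then $\Gamma(A)$ is shellable.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:window} (ii) we may assume that $(A,J,y)$ is a marked
set, with $J=[0,N)$ and $y=N-1$. If $v$ is spare, then the hypothesis holds
for $A \sm \{v\}$ and, by Lemma \ref{lem:link}, for $A \cap L_v$ in $L_v$.
By induction on $|A|$ and Lemma \ref{lem:spare} (i), we may therefore
assume that there are no spare elements.

If $\Gamma(J)$ is not a cone with apex $y$, then Lemma \ref{lem:window} (i)
allows us to apply Lemma \ref{lem:spare} (ii) with $A_0 = J \sm \{y\}$.
Otherwise $y \in P(J)$, which forces $\nu(y)=y$. Then
$\eu{u}{y} = \eu{y}{u} = 0$ for all $u \in J \sm \{y\}$. So the shifts of
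$y$ are compatible with all elements which are not shifts of $y$. Hence
$A \sm J$ consists of shifts of $y$, and $\Gamma(A)$ is the join of a
complex of dimension at most zero with the shellable complex
$\lk_{\Gamma(J)}(y)$.
\end{proof}

Fix an integer $k \ge 1$. A \emph{barrier} of length $k$ for $(A,J,y)$ is a
sequence $b_1,\dots,b_k$ of elements of $X \sm A$ such that
\begin{itemize}
\item $b_j \in P(J)[j] \cap U_j(y)$ for $1 \le j \le k$;
\item for some $1 \le r \le k$, the element $b_j$ is compatible with $b_k$
if $j<r$, and is equal to $b_k[j-k]$ if $j \ge r$.
\end{itemize}
A spare face, possibly empty, is \emph{$k$-blocked} if its link has a
barrier of length $k$. The elements of a barrier are not compatible with
$y$. Hence removing spare elements from $A$ does not change which of the
remaining spare faces are $k$-blocked. Also, a spare face $\tau$ of the
link of $\sigma$ is $k$-blocked there if and only if $\sigma \cup \tau$ is
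$k$-blocked.

\begin{lemma}
\label{lem:free}
If, for some $k$, a marked set $(A,J,y)$ has no $k$-blocked face, then
$\Gamma(A)$ is shellable. In particular, $\Gamma(A)$ is shellable if $A$
contains $U_k(y)$ or $U_{-k}(y)$ for some $k \ge 1$.
\end{lemma}
\begin{proof}
The hypothesis passes to the deletion and to the link of a spare element.
By induction on $|A|$ and Lemma \ref{lem:spare} (i), we may assume that
there are no spare elements. Use a normal numbering for $J$ and let
$p_1<\cdots<p_\ell$ be the elements $p \in P(J)$ with $\eu{p}{y} \ne 0$.
They satisfy $p_i \le y$, so $p_i[j] \in U_j(y)$ for all $j \ge 1$. Since
$P(J)$ is a face, $p_i[j]$ and $p_{i'}[j']$ are compatible whenever $i<i'$
and $j \le j'$.

Start with $i=j=1$ and repeat the following step as long as $i \le \ell$
and $j \le k$. If $p_i[j] \in A$, set $h_i = p_i[j]$ and increase $i$ by
one. Otherwise set $b_j = p_i[j]$ and increase $j$ by one. If the process
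ended with $j>k$, then $b_1,\dots,b_k$ would be a barrier and the empty
face would be $k$-blocked. So it produces pairwise compatible elements
$h_1,\dots,h_\ell$ of $A \sm J$.

Let $A_0 = (J \sm \{y\}) \cup \{h_1,\dots,h_\ell\}$. An element $u \in J$
is compatible with $h_i$ if and only if $\eu{p_i}{u}=0$, that is, if and
only if it is compatible with $p_i[1]$. Replacing each $h_i$ by $p_i[1]$
therefore gives an isomorphism from $\Gamma(A_0)$ to
$\Gamma(S(J) \sm \sigma)$, where
\[ \sigma = \{y\} \cup \{ p[1] : p \in P(J), \ \eu{p}{y}=0 \}. \]
This set is a face, so Lemmas \ref{lem:sphere} and \ref{lem:spare} (ii)
show that $\Gamma(A)$ is shellable.

If $U_k(y) \subseteq A$, then no link has a barrier of length $k$. For
$U_{-k}(y)$, apply this to the opposite strip.
\end{proof}

The next lemma, which deals with blocked faces, is the main step.

\begin{lemma}
\label{lem:key}
Let $(A,J,y)$ be a marked set in a strip $X$, let $x \in X$ and let
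$k,d \ge 1$. Suppose that:
\begin{enumerate}
\item[(a)] for every $k$-blocked face $\tau$ we have $x \in L_\tau$ and
$x[-j]_\tau \notin A$ for $1 \le j \le d$;
\item[(b)] in some numbering of $X$, at most $2d-1$ elements of $[x-dN,x)$
lie outside $A$.
\end{enumerate}
Then $\Gamma(A)$ is shellable.
\end{lemma}
\begin{proof}
We use induction on $n+d$, where $n$ is the rank of $X$, and write
``blocked'' for ``$k$-blocked''. We work in the numbering given by (b), in
which $J$ need not be an interval. Let $q$ be the largest element less than
$x$ which is not in $A$. By Lemma \ref{lem:gap} we may assume that $q>x-N$.
For a blocked face $\tau$ let $z(\tau) = x[-1]_\tau$. By (a) and
(\ref{eq:shift}) we have $x-N \le z(\tau) \le q$.

\smallskip
\noindent
\emph{Step 1: excluding the value $q$.}
Suppose that $z(\tau)=q$ for some blocked face $\tau$. Since $q \ne x-N$,
we may choose $v \in M(q,x)$. By Lemma \ref{lem:exchange} (ii), $v$ lies in
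$(q,x)$ and belongs to every blocked face $\tau$ with $z(\tau)=q$. In
particular $v$ is spare, and hence a shedding vertex.

The link of $v$ inherits (a). To check (b), number $L_v$ as in Lemma
\ref{lem:link} with $I=[x,x+N)$, so that $I \cap L_v$ is a window with
first element $x$. The $d$ windows of $L_v$ preceding it consist of the
elements $u[-j]_v$ with $u \in I \cap L_v$ and $1 \le j \le d$. These do
not lie in $I$ so, by (\ref{eq:shift}), they lie in $[x-dN,x)$. Thus (b)
holds for the link, and $\Gamma(A \cap L_v)$ is shellable by induction.

Let $A' = A \sm \{v\}$ in this case, and let $A'=A$ if no blocked face has
$z(\tau)=q$. It remains to show that $\Gamma(A')$ is shellable. Every
blocked face $\tau \subseteq A'$ satisfies $z(\tau)<q$.

\smallskip
\noindent
\emph{Step 2: removing spare elements from right to left.}
For $t<x$, let $A_t$ be obtained from $A'$ by removing all spare elements
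in $(t,x)$. For a spare face $\sigma \subseteq A' \cap (t,x)$, let
$\fF(t,\sigma)$ be the family of blocked faces $\tau \subseteq A'$ with
$\tau \cap (t,x) = \sigma$. The blocked faces of the marked set
\begin{equation}
\label{eq:marked}
(A_t \cap L_\sigma, \, J \cap L_\sigma, \, y)
\end{equation}
in $L_\sigma$ are the sets $\tau \sm \sigma$ with $\tau \in \fF(t,\sigma)$.
We claim that
\begin{center}
if $z(\tau) \le t$ for all $\tau \in \fF(t,\sigma)$, then
$\Gamma(A_t \cap L_\sigma)$ is shellable.
\end{center}
The case $t=x-1$, $\sigma=\emptyset$ is the statement we need. If
$\fF(t,\sigma)$ is empty, the claim follows from Lemma \ref{lem:free}. This
covers all $t<x-N$, so we may argue by induction on $t$. There are two
cases.

Suppose first that $z(\tau)<t$ for all $\tau \in \fF(t,\sigma)$. If $t$ is
not a spare element of (\ref{eq:marked}), then
$A_t \cap L_\sigma = A_{t-1} \cap L_\sigma$. If it is, then it is a
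shedding vertex, with deletion $\Gamma(A_{t-1} \cap L_\sigma)$ and link
$\Gamma(A_{t-1} \cap L_{\sigma \cup \{t\}})$. The families
$\fF(t-1,\sigma)$ and $\fF(t-1,\sigma \cup \{t\})$ are contained in
$\fF(t,\sigma)$, so the claim for $t-1$ applies to these complexes.

Suppose now that $z(\tau)=t$ for some $\tau \in \fF(t,\sigma)$. Then
$M(t,x) \subseteq \sigma$. By Lemma \ref{lem:exchange} (iii), we have
$z(\tau)=t$ for all $\tau \in \fF(t,\sigma)$. Hence (\ref{eq:marked})
satisfies (a) with $t$ and $d-1$ in place of $x$ and $d$. Furthermore
$x-N \le t<q<x$, and neither $t$ nor $q$ lies in $A$. By (b), at most
$2d-3$ elements of $[t-(d-1)N, \, t)$ lie outside $A$; in particular
$d \ge 2$. The sets $A$ and $A_t$ agree to the left of $t$. Number
$L_\sigma$ as in Lemma \ref{lem:link} with $I=(-\infty,t]$. The $d-1$
windows of $L_\sigma$ preceding $t$ then make up
$[t-(d-1)N, \, t) \cap L_\sigma$. So (\ref{eq:marked}) also satisfies (b)
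with $t$ and $d-1$, and the claim follows from the induction on $n+d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:domain} (i), it suffices to show that
$\Gamma(D_a \sm \bB)$ is shellable for one value of $a$. In view of Lemma
\ref{lem:window} (ii), we may thus assume that $\bB$ meets every interval
$[a,a+N)$. Take $k$ as small as possible. Then $k \ge 2$ and
$(y, \, y+(k-1)N]$ contains at least $2k-3$ elements of $\bB$. Hence the
window $J' = (y+(k-1)N, \, y+kN]$ contains exactly one element $x$ of
$\bB$, and
\begin{equation}
\label{eq:count}
|\bB \cap (y,x)| = 2k-3.
\end{equation}

The triple $(D_y \sm \bB, J', x)$ is a marked set, and for $1 \le j<k$ we
have
\[ U_{j-k}(x) \subseteq [x-(k-j)N, \, x-(k-j-1)N) \subseteq (y,x)
\subseteq D_y. \]
If one of the sets $U_{j-k}(x)$ avoids $\bB$, then Lemma \ref{lem:free}
finishes the proof. So we may choose $c_j \in \bB \cap U_{j-k}(x)$ for
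$1 \le j<k$. These elements are distinct and not compatible with $x$.

Let $i \ge 1$ be the smallest index such that no element of
$\bB \cap U_i(y)$ lies in $L_x$. Since $\bB \cap U_k(y) \subseteq \{x\}$,
we have $i \le k$. For $1 \le j<i$ choose
$e_j \in \bB \cap U_j(y) \cap L_x$. Set $d=k-i$. The $2(i-1)$ elements
$c_j$ and $e_j$ with $j<i$ are distinct. They all lie in $(y, \, x-dN)$,
since $c_j < x-(k-j-1)N \le x-dN$ and $e_j \le y+(i-1)N < x-dN$. By
(\ref{eq:count}),
\[ |\bB \cap [x-dN, \, x)| \le 2k-3-2(i-1) = 2d-1. \]
In particular $d \ge 1$.

Consider now the marked set $(A,J,y)$ with $A = D_0 \sm \bB$. By Lemma
\ref{lem:free}, we may assume that it has a $k$-blocked face. Let $\tau$ be
any such face and let $b_1,\dots,b_k$ be a barrier for its link. Each $b_j$
lies in $D_0$. For $j<m$ this holds because $y < b_j \le y+jN<mN$, and for
$j=m$ it follows from Lemma \ref{lem:domain} (iii). Since $b_j \notin A$,
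we get $b_j \in \bB \cap U_j(y)$. Hence $b_k=x$ and, by the choice of $i$,
the element $b_i$ is not compatible with $x$. The definition of a barrier
now gives $b_j = x[j-k]_\tau$ for $i \le j \le k$.

This is condition (a) of Lemma \ref{lem:key}. Since $D_0$ is an interval
containing $y$ and $x$, it contains $[x-dN,x)$, so condition (b) holds as
well. Therefore $\Gamma(A)$ is shellable.
\end{proof}

\begin{corollary}
\label{cor:colors}
Let $B$ be a set of vertices of $\Delta^m(\Phi)$. Suppose that there are
$k$ consecutive colors such that at most $2k-3$ positive roots in $B$ have
one of these colors. Then $\Delta^m(\Phi) \sm B$ is shellable.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:FR} (i) and Lemma \ref{lem:shed} (ii), we may
assume that $\Phi$ is irreducible. In the root sequence of Section
\ref{pre3}, let $\bB$ be the union of the orbits of $\varphi$ which meet
$B$. By Lemma \ref{lem:domain}, $\Delta^m(\Phi) \sm B$ is isomorphic to
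$\Gamma(D_a \sm \bB)$ for every $a$.

The $k$ color classes are windows $J, J[1],\dots,J[k-1]$. Take $k$ as small
as possible. Then $k \ge 2$ and $J$ contains at most one element of $B$,
since otherwise $J$ could be dropped. If it contains none, then Lemma
\ref{lem:window} (ii) applies. Suppose that $J \cap B=\{y\}$. Translate the
numbering so that $J=[0,N)$ and make it normal by Lemma \ref{lem:normal}.
The latter step affects neither $\varphi$, nor $D_0$, nor the sets $J[i]$.
The interval $(y, \, y+(k-1)N]$ lies in the union of our color classes, so
it contains at most $2k-4$ elements of $\bB$. Proposition \ref{prop:main}
applies, with $k-1$ in place of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0} {\rm (i)} and {\rm (ii)}]
(i) Suppose first that $\Phi$ is irreducible, and define $\bB$ as in the
previous proof. By Lemma \ref{lem:window} (ii), we may assume that $\bB$
meets every interval $[a,a+N)$. Since $[u,u+mN] \subseteq D_u$, we have
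\begin{equation}
\label{eq:total}
|\bB \cap (u, \, u+mN]| \le |B|-1 \le 2m-2 \quad \text{for all } u \in \bB.
\end{equation}
Hence some interval $J$ with $N$ elements contains exactly one element $y$
of $\bB$. Make the numbering normal for $J$, as before. The inequality
(\ref{eq:total}) holds in the new numbering for the same reason. So
Proposition \ref{prop:main}, with $k=m$, shows that
$\Gamma(D_0 \sm \bB) \cong \Delta^m(\Phi) \sm B$ is shellable. Every face
of $\Gamma(D_0 \sm \bB)$ can be enlarged to $n$ elements by adding elements
of $J$, and at most one of these lies in $\bB$. So all facets have at least
$n-1$ elements.

If $\Phi$ is reducible, then $\Delta^m(\Phi) \sm B$ is a join of shellable
complexes. At most one factor has lost more than $m$ vertices, and the
other factors are pure of full dimension by \cite[Theorem 1.1]{AT}. So
again all facets have at least $n-1$ elements. The facets with exactly
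$n-1$ elements are the ridges isolated by $B$, and the remaining statements
follow.

\smallskip
\noindent
(ii) Shellability is the case $k=m$ of Corollary \ref{cor:colors}, applied
to $B \cup (-\Pi)$. Some color class contains at most one element of $B$,
so the dimensions of the facets are bounded as in part (i). In the
reducible case, at most one factor loses more than $m-1$ vertices.
\end{proof}

\begin{remark}
In type $A_n$, the link of a ridge consists of the $m+1$ main diagonals of
a $(2m+2)$-gon. Suppose that at most $2m-1$ diagonals of a convex
$(m(n+1)+2)$-gon are forbidden, and that they do not include all the main
diagonals of any $(2m+2)$-gon spanned by its vertices. By Theorem
\ref{thm0} (i), every partial dissection into $(m+2)$-gons which avoids
these diagonals can be completed without using them. Moreover, any two such
completions are joined by a sequence of flips which avoids them too.
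\end{remark}

\begin{remark}
Apart from Lemma \ref{lem:sphere}, our shellings are built from shedding
vertices and joins. We do not know whether the complexes in that lemma, or
those in Theorem \ref{thm0} (i) and (ii), are always vertex decomposable.
\end{remark}

\section{Optimality of the bounds}
\label{sharp}

The examples for Theorem \ref{thm0} (iii) come from rank two. Let $\Lambda$
be the graph $\Delta^m(I_2(h))$, where $h \ge 3$. In this case $N=h$, and
$R(\rho_v)R(\rho_u) = \gamma$ exactly when $v \equiv u+1 \pmod h$. By
Theorem \ref{thm:model}, $\Lambda$ is the graph on $\ZZ/(mh+2)\ZZ$ in which
the neighbors of $u$ are the vertices $u+1+jh$ with $0 \le j \le m$.

\begin{lemma}
\label{lem:ranktwo}
If $m \ge 2$, then $\Lambda$ has $m$ pairwise disjoint edges whose union
$C$ is such that $\Lambda \sm C$ is disconnected. If $m \ge 3$, then one of
these edges can be prescribed arbitrarily.
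\end{lemma}
\begin{proof}
Fix $1 \le p \le m-1$ and consider the edge $e = \{0, 1+ph\}$. Let $C$ be
the set of vertices outside $e$ which are adjacent to a vertex of $e$. It
consists of
\[ u_j = 1+jh \quad (j \ne p) \qquad \text{and} \qquad
   v_l = 2+(p+l)h \quad (l \ne m-p), \]
where $0 \le j,l \le m$. These $2m$ vertices are distinct, since $\Lambda$
has no triangles. There are $m(h-2)>0$ vertices outside $C \cup e$, so
$\Lambda \sm C$ is disconnected.

Match the $m$ values of $j$ with the $m$ values of $l$ in increasing order.
Matched values satisfy $|j-l| \le 1$. Since $v_l-u_j = 1+(p+l-j)h$, each
matched pair is an edge. The edge $\{u_0,v_0\}$ of the matching has
difference $1+ph$. If $m \ge 3$ and $p=1$, then the matching also contains
$\{u_2,v_1\}$, which has difference $1$. As $1+mh \equiv -1$, every edge of
$\Lambda$ is a translate of one of these, for a suitable $p$.
\end{proof}

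\begin{proof}[Proof of Theorem \ref{thm0} {\rm (iii)}]
Each factor of a join occurs as a link in it, so we may assume that $\Phi$
is irreducible of rank $n \ge 2$. Choose nonorthogonal simple roots
$\alpha_i \in \Pi_+$ and $\alpha_j \in \Pi_-$, and let
$f = \{-\alpha_i,-\alpha_j\}$. By Lemma \ref{lem:ridge} (i), there is a set
$\sigma$ of $n-2$ positive roots of color $1$ such that $\sigma \cup f$ is
a facet of $\Delta^m(\Phi)$. Let $\Lambda$ be the link of $\sigma$ in
$\Delta^m(\Phi)$. By Proposition \ref{prop:FR} (ii) and linear
independence, the roots of $\sigma$ span the same subspace as
$\Pi \sm \{\alpha_i,\alpha_j\}$. Hence the only negative simple roots in
$\Lambda$ are those of $f$.

The root $\rho_j$ involves both $\alpha_i$ and $\alpha_j$, and
$\eu{\rho_j}{\beta}=0$ for every root $\beta$ of $\sigma$. So its copy with
color $2$ is a vertex of $\Lambda$ adjacent to neither end of the edge $f$.
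Thus $\Lambda$ is not the complete bipartite graph
$\Delta^m(A_1 \times A_1)$. By Proposition \ref{prop:FR} (iv), it is
isomorphic to $\Delta^m(I_2(h))$ for some $h \ge 3$.

Choose $C$ as in Lemma \ref{lem:ranktwo}, with $f$ among the $m$ edges if
$m \ge 3$. Consider the complex $\Delta^m(\Phi) \sm C$ and, for $m \ge 3$,
the complex
\[ \Delta^m_+(\Phi) \sm (C \sm f) = \Delta^m(\Phi) \sm (C \cup (-\Pi)). \]
Here $|C|=2m$ and $|C \sm f| = 2m-2$. Each of the two complexes is obtained
from $\Delta^m(\Phi)$ by deleting a union of $m$ faces. Such a union cannot
contain the $m+1$ vertices in the link of a ridge, since these are pairwise
incompatible. Therefore the deleted vertices of any facet can be exchanged,
one at a time, for vertices which are not deleted. This shows that both
complexes are pure of dimension $n-1$. In both of them the link of $\sigma$
is $\Lambda \sm C$, which is one-dimensional and disconnected. Hence
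neither is Cohen-Macaulay over any field.
\end{proof}

\end{document}
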